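\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremstar}{Theorem}
\renewcommand{\thetheoremstar}{\Alph{theoremstar}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title[A variational proof of spectral gap]{Strongly ergodic equivalence relations: \\ a variational proof of spectral gap}
\author{Claude}
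\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Houdayer, Marrakchi and Verraedt that a strongly ergodic equivalence relation, probability measure preserving or of type $\III$, has spectral gap with respect to finitely many bounded elements of its full group. Earlier proofs obtain an isoperimetric inequality from a maximal almost invariant set and then apply a Cheeger-type inequality. We replace both steps by the parallelogram law and the addition formula for the cosine, applied along a minimizing sequence.
\end{abstract}

\subjclass[2020]{37A20, 37A30, 37A40}
\keywords{Full groups; Nonsingular equivalence relations; Poincar\'e inequality; Spectral gap; Strong ergodicity}

\maketitle

\section{Introduction and statement of the main results}

Let $\cR$ be a nonsingular equivalence relation with countable classes on a standard probability space $(X,\mu)$, and let $[\cR]$ be its full group. A sequence of measurable sets $A_n \subset X$ is \emph{almost invariant} when $\mu(A_n \triangle \theta A_n) \to 0$ for each $\theta \in [\cR]$. After Schmidt \cite{Sc79}, one calls $\cR$ \emph{strongly ergodic} when this forces $\mu(A_n)(1-\mu(A_n)) \to 0$.

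This condition does not directly control unit vectors of $\rL^2(X,\mu)$ that concentrate on small sets. Indeed, a strongly ergodic probability measure preserving action of a countable group may fail to have spectral gap \cite[Example 2.7]{Sc80}. Houdayer, Marrakchi and Verraedt showed that the gap is recovered in the full group. Their result is the counterpart of Connes' theorem on full $\II_1$ factors \cite[Theorem 2.1]{Co75}. As in their paper, call $\theta \in [\cR]$ \emph{$\mu$-bounded} if $\rd(\mu\circ\theta)/\rd\mu$ is essentially bounded away from $0$ and $\infty$, and write $\theta(f) = f\circ\theta^{-1}$.

\begin{theoremstar}[{\cite[Theorem A]{HMV17}}]\label{thmstar:gap}
Let $\cR$ be an ergodic equivalence relation on a standard probability space $(X,\mu)$ which is $\mu$-preserving or of type $\III$. The following are equivalent.
\begin{itemize}
\item[$(\rm i)$] $\cR$ is strongly ergodic.
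\item[$(\rm ii)$] For some $\kappa>0$ and some $\mu$-bounded $\theta_1,\dots,\theta_n \in [\cR]$, every $f \in \rL^2(X,\mu)$ satisfies
\[ \|f-\mu(f)\|_2^2 \leq \kappa \sum_{k=1}^n \|\theta_k(f)-f\|_2^2. \]
\end{itemize}
\end{theoremstar}

The purpose of this note is to give a simpler proof of Theorem \ref{thmstar:gap}, in the same generality. The elements $\theta_k$ that we obtain are involutions.

The original proof reduces $(\rm ii)$ to indicator functions by a Cheeger-type inequality \cite[Theorem 3.2]{HMV17}. It then localizes small almost invariant sets by means of a limit state on $\rL^\infty(X)$, and patches them together with Zorn's lemma. In type $\III$, it also needs bounded isomorphisms between any two prescribed nonnull sets \cite[Theorem A.1]{HMV17}.

The shortest route that we know in the literature goes through Marrakchi's local spectral gap theorem \cite[Theorem 2.1]{Ma17}. One removes a maximal small set with small boundary, shows that its complement satisfies an isoperimetric inequality, and converts this into an $\rL^2$-inequality by a refinement of Namioka's trick \cite[Proposition 2.2 and Lemma 2.3]{Ma17}. It then remains to control the removed set with bounded elements of $[\cR]$. Li, Vigolo and Zhang \cite{LVZ20a, LVZ20b} treat nonsingular actions along similar lines, using maximal F{\o}lner sets and Cheeger's inequality for Markov kernels.

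Our proof uses no maximal almost invariant set and no Cheeger-type inequality. We go directly to the following $\rL^2$-inequality, in which the weight is allowed to change sign.

\begin{theoremstar}\label{thmstar:weight}
Let $\cR$ be any strongly ergodic equivalence relation on a standard probability space $(X,\mu)$, and let $\varepsilon>0$. There are $\kappa>0$, a finite family $S$ of $\mu$-bounded involutions in $[\cR]$ and a symmetric measurable function $w : X\times X \to [-1,1]$ with $\iint (1-w)\,\rd\mu\,\rd\mu \leq \varepsilon$, such that for all $f \in \rL^2(X,\mu)$,
\begin{equation}\label{eq:weight}
\frac12 \iint w(x,y)\,|f(x)-f(y)|^2 \,\rd\mu(x)\,\rd\mu(y) \leq \kappa \sum_{\theta\in S} \|\theta(f)-f\|_2^2 .
\end{equation}
\end{theoremstar}

Theorem \ref{thmstar:weight} is a variant of local spectral gap, and our contribution is its proof. Inequality \eqref{eq:weight} is just the second order condition for minimizing
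\[ g \mapsto |\mu(e^{\mathbf{i}g})|^2 + \kappa \sum_{\theta\in S}\|\theta(g)-g\|_2^2 \]
over real functions $g$, with $w(x,y)$ a weak limit of functions $\cos(g(x)-g(y))$. To deduce Theorem \ref{thmstar:gap}, we absorb the contribution of $1-w$ by making many disjoint copies of a small set. This requires only bounded injections, which the classical exhaustion argument provides, so that \cite[Theorem A.1]{HMV17} is not needed either.

Several ingredients are borrowed. Proving a local inequality first and moving the exceptional part afterwards is the plan of \cite[Theorem 3.1]{Ma17}. Lemma \ref{lem:connect} is a standard consequence of the type classification, close to \cite[Lemma A.2]{HMV17}. Our use of the parallelogram law imitates the usual proof of the projection theorem in Hilbert space, and averaging over $g \pm f$ was suggested by the Gaussian constructions of Connes--Weiss \cite{CW80} and Ioana--Vaes \cite[Appendix]{Io12}.

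We use no result of \cite{HMV17} or \cite{Ma17}. Like \cite{HMV17}, we quote Schmidt's observation that strong ergodicity excludes type $\III_0$. The appendix, which is optional, shows how to avoid even this.

\tableofcontents

\section{Preliminaries}

\subsection{Notation}

Discarding an invariant null set, we assume that $\cR$ is Borel and that its Radon--Nikodym cocycle $\delta : \cR \to (0,\infty)$ is Borel and satisfies $\delta(z,x) = \delta(z,y)\delta(y,x)$ everywhere \cite{FM75}. Let $[[\cR]]$ be the set of partial Borel isomorphisms with graph in $\cR$. Such a map $\varphi$ is \emph{nonzero} if its domain is nonnull. We put $\varphi'(x) = \delta(\varphi x,x)$, so that $\mu(\varphi A) = \int_A \varphi' \,\rd\mu$ for $A \subset \dom(\varphi)$. The identity counts as an involution.

For a function $f$ on $X$, put $\nabla f(x,y) = f(x)-f(y)$. Double integrals are taken over $X\times X$ with respect to $\mu\otimes\mu$. Thus $\frac12\iint|\nabla f|^2 = \|f-\mu(f)\|_2^2$. For a finite family $S$ of $\mu$-bounded involutions in $[\cR]$, put
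\[ \cE_S(f) = \sum_{\theta\in S}\|f\circ\theta - f\|_2^2 . \]
This is a bounded quadratic form on $\rL^2(X,\mu)$, unchanged when a constant is added to $f$.

\subsection{Strong ergodicity}

By the Feldman--Moore theorem (\cite{FM75}, see \cite[Theorem 1.3]{KM04}), $\cR$ is the union of the graphs of countably many Borel involutions. For each such involution $\sigma$ and each integer $m \geq 1$, the set $\{1/m \leq \sigma' \leq m\}$ is $\sigma$-invariant. Restricting $\sigma$ to these sets and extending by the identity, we obtain a sequence $(\sigma_k)_{k\geq1}$ of \emph{$\mu$-bounded} involutions whose graphs cover $\cR$.

The next lemma only restates the definition of strong ergodicity for the bounded functions $e^{\mathbf{i}g}$.

\begin{lemma}\label{lem:definition}
Let $\cR$ be strongly ergodic and $\varepsilon>0$. There are $\kappa>0$ and a finite family $S$ of $\mu$-bounded involutions in $[\cR]$ such that for every real $g \in \rL^2(X,\mu)$,
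\[ \kappa\,\cE_S(g) \leq 1 \quad\Longrightarrow\quad \iint (1-\cos\nabla g) \leq \varepsilon. \]
\end{lemma}

\begin{proof}
There is $N$ such that every measurable $A\subset X$ satisfies
\begin{equation}\label{eq:sets}
\mu(A)(1-\mu(A)) \leq \frac{\varepsilon}{4\pi} + N\sum_{k=1}^N \mu(A\triangle\sigma_k A).
\end{equation}
Otherwise, counterexamples $A_N$ would satisfy $\mu(A_N)(1-\mu(A_N)) > \varepsilon/(4\pi)$ and $\mu(A_N\triangle\sigma_kA_N)\to0$ for every $k$. Given $\theta\in[\cR]$, partition $X$ into sets $X_k$ on which $\theta^{-1}=\sigma_k$. Then $\mu(A_N\triangle\theta A_N) \leq \sum_k \mu(X_k\cap(A_N\triangle\sigma_kA_N)) \to 0$, against strong ergodicity.

Let $S=(\sigma_1,\dots,\sigma_N)$, $\rho = \dist(\nabla g,2\pi\Z)$ and $B_t=\{\cos(g-t)>0\}$. Then $\int_0^{2\pi}|\nabla \mathbf 1_{B_t}|\,\rd t = 2\rho$ and $1-\cos\nabla g\leq\rho\leq|\nabla g|$. The left side of \eqref{eq:sets} equals $\frac12\iint|\nabla\mathbf 1_A|$, so integrating \eqref{eq:sets} for $A=B_t$ over $t\in[0,2\pi]$ gives
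\[ \iint(1-\cos\nabla g) \leq \frac\varepsilon2 + 2N\sum_{k=1}^N\|g\circ\sigma_k-g\|_1 \leq \frac\varepsilon2+2N^{3/2}\cE_S(g)^{1/2}. \]
Take $\kappa=16N^3/\varepsilon^2$.
\end{proof}

\subsection{The ratio set}

An ergodic relation $\cR$ is of type $\III$ if it has no invariant $\sigma$-finite measure equivalent to $\mu$. Let $r(\cR)$ be the set of $s>0$ with the following property: for every nonnull $U\subset X$ and every neighborhood $I$ of $s$, some nonzero $\psi\in[[\cR]]$ with domain and range in $U$ has $\psi'\in I$ on its domain. We quote two classical facts. The set $r(\cR)$ is a multiplicative group \cite{Kr70, FM75}. If $\cR$ is strongly ergodic and of type $\III$, then $r(\cR)\neq\{1\}$, that is, $\cR$ is not of type $\III_0$ \cite[Remark 2.9]{Sc79}.

\begin{lemma}\label{lem:connect}
Let $\cR$ be strongly ergodic, and $\mu$-preserving or of type $\III$. There is $c\in(0,1]$ such that for all nonnull $U,V\subset X$, some nonzero $\varphi\in[[\cR]]$ satisfies $\dom(\varphi)\subset U$, $\ran(\varphi)\subset V$ and $c\leq\varphi'\leq1$.
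\end{lemma}

\begin{proof}
Ergodicity gives a nonzero $\alpha\in[[\cR]]$ with domain in $U$ and range in $V$. If $\mu$ is invariant, take $c=1$ and $\varphi=\alpha$. In type $\III$, fix $\lambda\in r(\cR)\cap(0,1)$ and put $c=\lambda^3$. Shrink $\alpha$ so that $\lambda^{j+1}\leq\alpha'\leq\lambda^j$ for some $j\in\Z$. As $\lambda^{1-j}\in r(\cR)$, there is a nonzero $\psi \in [[\cR]]$ with domain and range in $\dom(\alpha)$ and $\lambda^{2-j}\leq\psi'\leq\lambda^{-j}$. Take $\varphi=\alpha\circ\psi$.
\end{proof}

\section{Spectral gap by minimization}

We begin with the weighted inequality, which is the main step.

\begin{proof}[Proof of Theorem \ref{thmstar:weight}]
Take $S$ and $\kappa$ from Lemma \ref{lem:definition}. Both sides of \eqref{eq:weight} split over real and imaginary parts, so we work with real functions. For $g\in\rL^2(X,\mu)$, define
\[ J(g) = \kappa\,\cE_S(g)+\iint\cos\nabla g = \kappa\,\cE_S(g)+|\mu(e^{\mathbf{i}g})|^2 . \]
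Since $J\geq0$ and $J(0)=1$, we can choose $g_n$ with $J(g_n)\leq1$ and $J(g_n)\to\inf J$. Then $\kappa\,\cE_S(g_n)\leq1$. Hence the functions $w_n=\cos\nabla g_n$, which are symmetric with values in $[-1,1]$, satisfy $\iint(1-w_n)\leq\varepsilon$. Along a subsequence, they converge weakly in $\rL^2(X\times X)$ to a function $w$ with the same three properties.

Let $f\in\rL^2(X,\mu)$. The parallelogram law for $\cE_S$ and the identity $\cos(a+b)+\cos(a-b)=2\cos a\cos b$ give
\[ \inf J \leq \frac{J(g_n+f)+J(g_n-f)}{2} = J(g_n)+\kappa\,\cE_S(f)-\iint w_n\,(1-\cos\nabla f). \]
Letting $n\to\infty$, we get $\iint w\,(1-\cos\nabla f)\leq\kappa\,\cE_S(f)$ for every $f$. Applied to $tf$ with $t>0$, this reads
\[ \iint w\,\frac{1-\cos(t\nabla f)}{t^2}\leq\kappa\,\cE_S(f). \]
The fraction lies between $0$ and $\frac12|\nabla f|^2$, and tends to $\frac12|\nabla f|^2$ as $t\to0$. Dominated convergence yields \eqref{eq:weight}.
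\end{proof}

To remove the weight, we need to know that an almost invariant function cannot concentrate on a \emph{given} small set.

\begin{lemma}\label{lem:copies}
Let $\cR$ and $c$ be as in Lemma \ref{lem:connect}. Let $n \geq 1$ be an integer and let $A\subset X$ satisfy $\mu(A)\leq1/n$. There is a family $T$ of $n$ $\mu$-bounded involutions in $[\cR]$ such that for all $f\in\rL^2(X,\mu)$,
\[ \int_A|f|^2\,\rd\mu \leq \frac{2}{cn}\|f\|_2^2+\frac2n\,\cE_T(f). \]
\end{lemma}

\begin{proof}
We construct $\mu$-bounded involutions $\theta_1=\id,\theta_2,\dots,\theta_n$ such that the sets $\theta_kA$ are disjoint and $c\leq\theta_k'\leq1$ on $A$, up to null sets. Given $\theta_1,\dots,\theta_{k-1}$, the complement $B$ of $\theta_1A\cup\dots\cup\theta_{k-1}A$ is disjoint from $A$, and $\mu(B)\geq1-(k-1)/n\geq\mu(A)$.

Take a maximal family of nonzero $\varphi_i\in[[\cR]]$ with $c\leq\varphi_i'\leq1$, with disjoint domains in $A$ and disjoint ranges in $B$. It is countable, so it glues to one $\varphi\in[[\cR]]$. Since $\varphi'\leq1$, we have $\mu(A\setminus\dom(\varphi))\leq\mu(B\setminus\ran(\varphi))$. By Lemma \ref{lem:connect} and maximality, these two numbers cannot both be positive. Hence $\varphi$ is defined almost everywhere on $A$. Let $\theta_k$ be $\varphi$ on $\dom(\varphi)$, $\varphi^{-1}$ on $\ran(\varphi)$ and the identity elsewhere. Then $c \leq \theta_k' \leq 1/c$, which completes the construction.

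For every $k$, we have
\[ \int_A|f|^2\,\rd\mu \leq 2\int_A|f\circ\theta_k|^2\,\rd\mu+2\|f\circ\theta_k-f\|_2^2 \leq \frac2c\int_{\theta_kA}|f|^2\,\rd\mu+2\|f\circ\theta_k-f\|_2^2 . \]
Averaging over $k$ gives the result for $T=(\theta_1,\dots,\theta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstar:gap}]
$(\rm ii)\Rightarrow(\rm i)$. For $f=\mathbf 1_A$, the inequality becomes $\mu(A)(1-\mu(A))\leq\kappa\sum_k\mu(A\triangle\theta_kA)$.

$(\rm i)\Rightarrow(\rm ii)$. Take $c$ from Lemma \ref{lem:connect} and fix an integer $n\geq32/c$. Let $\kappa$, $S$ and $w$ be given by Theorem \ref{thmstar:weight} for $\varepsilon=1/(4n)$. Put
\[ h(x)=2\int_X(1-w(x,y))\,\rd\mu(y), \qquad A=\{h>1/2\}. \]
Then $0\leq h\leq4$ and $\mu(A)\leq2\mu(h)\leq4\varepsilon=1/n$. Let $T$ be given by Lemma \ref{lem:copies} for this set $A$.

Let $f\in\rL^2(X,\mu)$. We may assume that $\mu(f)=0$. Since $1-w$ is nonnegative and symmetric, and $\frac12|\nabla f(x,y)|^2\leq|f(x)|^2+|f(y)|^2$, we obtain
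\begin{align*}
\|f\|_2^2 &= \frac12\iint w\,|\nabla f|^2+\frac12\iint(1-w)\,|\nabla f|^2 \\
&\leq \kappa\,\cE_S(f)+\int_X h\,|f|^2\,\rd\mu \\
&\leq \kappa\,\cE_S(f)+\frac12\|f\|_2^2+4\int_A|f|^2\,\rd\mu \\
&\leq \kappa\,\cE_S(f)+\frac34\|f\|_2^2+\frac14\,\cE_T(f).
\end{align*}
Therefore $\|f\|_2^2\leq4\kappa\,\cE_S(f)+\cE_T(f)$, and the members of $S$ and $T$ together satisfy $(\rm ii)$.
\end{proof}

\appendix

\section{Avoiding the type classification}

We reprove the type $\III$ case of Lemma \ref{lem:connect} without the two quoted facts on $r(\cR)$. The argument adapts the familiar F{\o}lner averaging proof that amenability is incompatible with strong ergodicity. It relies on Theorem \ref{thmstar:weight}, whose proof did not use Lemma \ref{lem:connect}.

\begin{proof}[Second proof of Lemma \ref{lem:connect} in type $\III$]
Put $\ell=\log\delta$ and $\N = \{1,2,\dots\}$. Suppose that for every $n\in\N$, the conclusion fails for $c=e^{-n}$ and some nonnull Borel sets $U_n,V_n$. Put
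\[ C_n(x)=\{\ell(y,x) : y\in V_n,\ (y,x)\in\cR\}. \]
For a.e.\ $x\in U_n$, the set $C_n(x)$ misses $[-n,0]$, since otherwise a restriction of some $\sigma_k$ would serve as $\varphi$. By ergodicity, after discarding an invariant null set, all the sets $C_n(x)$ are nonempty.

Let $Z$ be the space of continuous real functions on $\N\times\R$, with a separable metric inducing locally uniform convergence. The group $\R$ acts continuously on $Z$ by $(s\cdot z)(n,t)=z(n,t+s)$. Define a Borel map $\pi:X\to Z$ by $\pi(x)(n,t)=\dist(t,C_n(x))$. The cocycle identity gives
\begin{equation}\label{eq:equivariant}
\pi(y)=\ell(y,x)\cdot\pi(x)\quad\text{for } (y,x)\in\cR.
\end{equation}

We claim that each orbit $\R\cdot z$ has null preimage under $\pi$. If not, this preimage is conull, by \eqref{eq:equivariant} and ergodicity. If $z$ has trivial stabilizer, write $\pi(x)=b(x)\cdot z$ with $b$ Borel. Then $\ell(y,x)=b(y)-b(x)$, so $e^{-b}\mu$ is invariant, which is excluded in type $\III$. If $z$ has a period $a>0$, then for a.e.\ $x$ the closure of $C_n(x)$ is nonempty and $a$-periodic. Hence $C_n(x)$ meets $(-n,0)$ when $n>a$, which fails a.e.\ on $U_n$. This proves the claim. The orbit relation on $Z$ is an $F_\sigma$ set, so Fubini's theorem shows that $\pi(x)$ and $\pi(y)$ lie in different orbits for a.e.\ $(x,y)\in X\times X$.

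Fix $L>0$. For $j\in\N$, let $\mathcal P_j$ be a countable Borel partition of $Z$ into sets of diameter at most $1/j$, and put
\[ f_P(x)=\Big(\frac1L\Leb\{s\in[0,L] : s\cdot\pi(x)\in P\}\Big)^{1/2}, \qquad D_j=\sum_{P\in\mathcal P_j}|\nabla f_P|^2 . \]
We have $\sum_{P \in \mathcal P_j} f_P^2=1$, so $0\leq D_j\leq2$. For a.e.\ $(x,y)$, the compact sets $[0,L]\cdot\pi(x)$ and $[0,L]\cdot\pi(y)$ are disjoint, and then $D_j(x,y)=2$ for large $j$. For $(y,x)\in\cR$, on the other hand, \eqref{eq:equivariant} gives
\[ D_j(y,x)\leq\sum_{P\in\mathcal P_j}|f_P(y)^2-f_P(x)^2|\leq\frac{2|\ell(y,x)|}{L}. \]
Apply Theorem \ref{thmstar:weight} with $\varepsilon=1/2$ and sum \eqref{eq:weight} over the functions $f_P$, $P \in \mathcal P_j$. By dominated convergence,
\[ \frac12\leq\iint w=\lim_j\frac12\iint w\,D_j\leq\frac{2\kappa}{L}\sum_{\theta\in S}\|\log\theta'\|_\infty . \]
As $\kappa$ and $S$ do not depend on $L$, this is absurd for large $L$.
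\end{proof}

\end{document}
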